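\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\renewcommand{\theprop}{\arabic{section}.\Alph{prop}}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mfn}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Exact Wasserstein asymptotics for empirical distributions\\ of point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
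\maketitle

\begin{abstract}
For the Wasserstein distance between the law of a finite point process and the empirical distribution of $n$ independent realizations, only upper and lower bounds have been available. We determine this distance up to a factor $1+o(1)$, almost surely and in mean, for the usual matching metrics on a Euclidean window. The formula applies to Poisson, Hawkes and Strauss processes, among others, and holds with the same constant for two samples. We also find the minimax risk, including its constant, over all point processes with a given regular bound on the distribution of the number of points. The worst-case risk of the empirical distribution is asymptotically between one and two times the minimax risk, and we express this factor exactly in terms of packing densities in high dimension.
\end{abstract}

\section{Introduction}

Let $\mfn$ be the space of finite point measures on a window $\mcx\subset\RR^d$. Two point patterns of the same size are usually compared through a cheapest pairing of their points. The metric $d_1$ of \citet{bb92} does this and places patterns of different sizes at maximal distance. Filling up the smaller pattern with dummy points leads instead to the metric $\bar d_1$ of \citet{sx08}, the transport--transform metric of \citet{msm20}, and the metric $D_1$ of \citet{hjw26}. Each such metric $\rho$ induces Wasserstein distances
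\[
 W_p(P,Q):=\inf_{\Xi\sim P,\ \Xi'\sim Q}\bigl(\EE\rho(\Xi,\Xi')^p\bigr)^{1/p},\qquad 1\le p<\infty,
\]
between point process distributions. Any statistical use of them requires knowing the size of $W_p(P_n,P)$, where $P_n$ is the empirical distribution of $n$ independent patterns with law $P$.

In spaces of finite dimension this question has a long history; see \citet{dudley69}, \citet{dy95}, \citet{dss13}, \citet{fg15} and \citet{wb19}, and \citet{sp18} for minimax rates. The space $\mfn$ has components of every dimension $dm$, $m\ge0$, and convergence is slower than any power of $n$. The closest work is that of \citet{hjw26}, who allow a compact metric space as the window. They prove upper bounds, with applications to Poisson and Hawkes processes, a lower bound under a condition on the Janossy measures, and concentration inequalities. For the related problem of quantizing jump processes with Poisson jump times, \citet{adsv09} split the law according to the number of jumps and obtain the leading term of the logarithm of the error.

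These results do not give an asymptotic equivalent of $W_p(P_n,P)$. \citet{hjw26} point out that the constants in their rejection thresholds are generally not explicit, and they leave the relaxation of their Janossy condition for future work. One would also like to know the smallest error that any estimator of $P$ can achieve, and whether $P_n$ achieves it.

We treat these questions for Euclidean windows. If $q_m$ is the probability of $m$ points and $f_m$ is their conditional joint density, we show under mild conditions that
\begin{equation}\label{eq:intro}
 W_p(P_n,P)^p\sim\kappa_d^p\sum_m q_m\,m^{p(1-b-1/d)}\,(nq_m)^{-p/(dm)}\int f_m^{1-p/(dm)}
\end{equation}
almost surely. Here $\kappa_d$ is explicit, and $b=1$ or $b=0$ according to whether $\rho$ is normalized by the number of points. For a Poisson process the sum has a closed asymptotic form, which involves the intensity only through its total mass and its entropy. Replacing the integral in \eqref{eq:intro} by $|\mcx|^{p/d}$ gives the $p$-th power of the minimax risk over all processes whose count probabilities are at most $q_m$. The worst-case risk of $P_n$ is given by the same sum with an additional factor that depends on packing densities.

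Exact constants are accessible because the sum is dominated by patterns whose size grows with $n$. \citet{talagrand92} showed that, for uniform samples in high dimension, the matching cost per point is close to the radius of a ball that contains one sample point on average. We need a statement of this kind for irregular measures, with the dimension and the sample size growing together, and we prove it from scratch by means of a maximal fractional matching.

\section{Setting and elementary estimates}\label{sec:setting}

Fix $p\in[1,\infty)$ and a compact convex set $\mcx\subset\RR^d$ of volume $|\mcx|>0$. We write $|\alpha|$ for the total mass of a measure $\alpha$, and $\Psi\alpha$ for its image under a map $\Psi$. The letter $D$ always stands for $dm$, and $C$ for constants that may change from line to line.

For $x=(x_1,\dots,x_m)\in(\RR^d)^m=\RR^D$ put $[x]:=\sum_i\delta_{x_i}$ and $\norm{x}:=\sum_i|x_i|$. Let $B_m$ be the unit ball of this norm. Integrating $e^{-\norm{x}}$ shows that its volume is
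\[
 v_m=(d!\,\omega_d)^m/D!,
\]
where $\omega_d$ is the volume of the Euclidean unit ball in $\RR^d$. Set
\[
 d_*(\xi,\eta):=\min\{\norm{x-y};\ [x]=\xi,\ [y]=\eta\}
\]
if $|\xi|=|\eta|$, and $d_*(\xi,\eta):=\infty$ otherwise.

\begin{defi}
A metric $\rho$ on $\mfn$ is a \emph{matching metric of type} $b\in\{0,1\}$ if there is a $c>0$ such that, for all $\xi,\eta\in\mfn$ with $m=|\xi|\ge1$,
\begin{equation}\label{eq:metric}
 m^{-b}\bigl(d_*(\xi,\eta)\wedge c\bigr)\le\rho(\xi,\eta)\le m^{-b}d_*(\xi,\eta),\qquad \rho(\xi,0)\le m/c.
\end{equation}
\end{defi}

The metrics $d_1$ and $\bar d_1$ based on $|x-y|\wedge1$ are of type $1$ with $c=1/2$, since a pattern of size $m$ is at distance at least $1/(m+1)$ from all patterns of other sizes \citep[Section~2]{sx08}. The transport--transform metric of order one and the metric $D_1$ are of type $0$. From now on $\rho$ is any matching metric.

A \emph{partial coupling} of finite measures $\alpha$ and $\beta$ is a measure whose marginals are at most $\alpha$ and $\beta$. It is \emph{full} if its mass is $|\alpha|\wedge|\beta|$. Let $T(\alpha,\beta)$ be the infimum of $\int\rho^p\,d\gamma$ over the full partial couplings $\gamma$, so that $T=W_p^p$ for probability measures. For measures on $\RR^D$ we define $T$ in the same way with the cost $\norm{x-y}^p$.

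Let $P_n$ be the empirical distribution of the first $n$ terms of an i.i.d.\ sequence $\Xi_1,\Xi_2,\ldots$ with law $P$, and let $P_n'$ come from an independent copy of this sequence. Averaging couplings over the second sample gives
\begin{equation}\label{eq:convex}
 \EE T(P_n,P)\le\EE T(P_n,P_n').
\end{equation}

\begin{defi}
A nonnegative sequence $q=(q_m)_{m\ge1}$ is \emph{regular} if $q_m\in(0,1)$ for large $m$ and $\ell(m):=-\log q_m$ is regularly varying with some index $a>0$. We denote by $\mcp(q)$ the set of distributions $P$ on $\mfn$ with $P(|\xi|=m)\le q_m$ for all $m\ge1$.
\end{defi}

Poisson, geometric, stretched exponential and Gaussian decay are all regular. Fix a regular $q$, and an $m_0\ge2p/d$ with $q_m\in(0,1)$ for $m\ge m_0$. Our rates are built from
\begin{equation}\label{eq:rates}
 r_m:=(n\,q_m\,m!\,v_m)^{-1/D},\qquad \tau_m:=q_m\,(m^{-b}r_m)^p,\qquad
 e_n(w):=\Bigl(\sum_{m\ge m_0}w_m\tau_m\Bigr)^{1/p},
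\end{equation}
where $w$ is a bounded nonnegative sequence with $\liminf w_m>0$. We write $e_n$ when $w\equiv1$. By Stirling's formula, as $m\to\infty$ and uniformly in $n$,
\begin{equation}\label{eq:stirling}
 r_m\sim\kappa_d\,m^{1-1/d}(nq_m)^{-1/(dm)},\qquad\kappa_d:=d\,e^{1/d-1}(d!\,\omega_d)^{-1/d}.
\end{equation}

The first proposition locates the terms that matter. Its proof, like the other routine proofs of this paper, is deferred to the appendix.

\begin{prop}\label{prop:window}
Let $u$ be the least integer $u\ge m_0$ with $u\ell(u)\ge\log n$, and put $L:=\ell(u)$. For a sufficiently large constant $A$, let $J:=\{m;\ u/A\le m\le Au\}$. Then the following hold as $n\to\infty$.
\begin{enumerate}
\item[(i)] $uL\sim\log n$. Uniformly in $m\in J$, we have $\log m=o(L)$, $\ell(m)=O(L)$ and $\log(1/r_m)\sim uL/(dm)$.
\item[(ii)] $\log e_n^p\sim-(1+a)\bigl(p/(ad)\bigr)^{a/(1+a)}L$. In particular $e_n\to0$ and $e_n=n^{-o(1)}$.
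\item[(iii)] $\sum_{m\ge m_0,\,m\notin J}\tau_m+\sum_{m>Au}m^pq_m+u^pe^{-pAL/(10d)}=o(e_n^p)$.
\end{enumerate}
\end{prop}

We keep $u,L,A$ and $J$ throughout. By (iii), the choice of $m_0$ is asymptotically irrelevant, and $w_m\sim w_m'$ implies $e_n(w)\sim e_n(w')$.

A \emph{mesh} is a sequence $(\delta_m)$ of negative powers of $2$ such that $\delta_m\le e^{-(\log m)^2}$ for large $m$ and $\log(1/\delta_m)=o(\ell(m))$. Meshes exist because $a>0$. Given a mesh, divide $\RR^d$ into half-open dyadic cubes of side $\delta_m$. The number $M_m$ of cubes that meet $\mcx$ satisfies $M_m\delta_m^d\to|\mcx|$. Two patterns of size $m$ belong to the same \emph{cell} if they have equally many points in each cube. The number of cells is $N_m=\binom{M_m+m-1}{m}$, so that $M_m^m\le m!\,N_m\le(M_m+m)^m$ and
\begin{equation}\label{eq:cells}
 (m!\,N_m\,\delta_m^D)^{1/D}\longrightarrow|\mcx|^{1/d}.
\end{equation}

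\begin{prop}\label{prop:reduction}
Let $P\in\mcp(q)$, and let $\mch$ be the family of cells $H$ with size $m\in J$ and $P(H)\ge n^{-1/4}$. Let $\Psi:\mfn\to\mfn$ be a measurable map that preserves sizes and fixes all patterns whose size is not in $J$. Then, for $\beta=P$ or $\beta=P_n'$, and uniformly in $P$ and $\Psi$,
\[
 \EE T(\Psi P_n,\beta)\le\sum_{H\in\mch}\EE T\bigl(\Psi(P_n|_H),\beta|_H\bigr)+o(e_n^p).
\]
\end{prop}

\begin{prop}\label{prop:conc}
Let $P\in\mcp(q)$, and let $T_n$ be $T(P_n,P)$ or $T(P_n,P_n')$. Then $\EE|T_n-\EE T_n|=O(n^{-1/4})$ uniformly in $P$, and $T_n-\EE T_n=O(n^{-1/8})$ almost surely.
\end{prop}

\section{Matching in a cube of high dimension}\label{sec:cube}

After the points of its patterns have been numbered, a cell becomes a subset of a cube in $\RR^D$. This section contains the estimates for one such cube.

Fix $\eps\in(0,1/3]$ and put $\zeta:=\eps^2/8$. Let $Q\subset\RR^D$ be a half-open cube of side $\delta$, let $0<r\le\delta/m$, and define
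\[
 w_0:=\frac{\delta^D}{n\,v_m\,r^D}.
\]
Thus $w_0$ is the mass of $Q$ under the uniform measure that gives mass $1/n$ to a ball of radius $r$. Let $\mu$ be any measure on $Q$ with $|\mu|\le1$. Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent, each distributed according to $\mu$ on $Q$ and equal to a cemetery point with probability $1-|\mu|$. Denote by $\mu_n$ and $\mu_n'$ the restrictions to $Q$ of the two empirical distributions.

In this section $m$ is large in terms of $d,p,\eps$. Constants depend only on $d,p,\eps$, and $o(1)$ stands for a null sequence in $m$ that depends only on $d,p,\eps$.

Let $\Delta_m$ be the supremum of the densities of periodic packings of $\RR^D$ by translates of $B_m$. A saturated packing has density at least $2^{-D}$, so
\[
 \chi_m:=2\Delta_m^{1/D}\in[1,2].
\]

\begin{prop}\label{prop:match}
\begin{enumerate}
\item[(i)] For every $\mu$,
\[
 \EE T(\mu_n,\mu_n')\le r^p\bigl\{e^{\eps p}\chi_m^p|\mu|+o(1)(|\mu|+w_0)\bigr\}.
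\]
\item[(ii)] If $\mu$ has a Lebesgue density $\psi$ and $G:=\{\psi\le e^{\zeta m}w_0\delta^{-D}\}$, then
\[
 \EE T(\mu_n,\mu_n')\le r^p\bigl\{e^{3\eps p}|\mu|+8^p\mu(G^c)+o(1)(|\mu|+w_0)\bigr\}.
\]
\end{enumerate}
\end{prop}

The factor $\chi_m$ can be avoided for every $\mu$ if the sample is first rounded to a suitable finite set. Rounding of this kind has been used for estimation by \citet{cr12}, and we choose the set at random in the manner of \citet{rogers57}.

\begin{prop}\label{prop:round}
There is a measurable map $\Phi:Q\to\RR^D$, not depending on $\mu$, such that
\[
 \EE T(\Phi\mu_n,\mu)\le r^p\bigl\{e^{2\eps p}|\mu|+o(1)(|\mu|+w_0)\bigr\}.
\]
\end{prop}

For both proofs, subdivide $Q$ dyadically into \emph{blocks} of side $s\in[mr,2mr)$. Since $B_m\subset[-1,1]^D$, the set $K+3rB_m$ lies, for every block $K$, in a cube of volume
\begin{equation}\label{eq:enlarge}
 (s+6r)^D\le e^{6d}s^D.
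\end{equation}
The following lemma allows us to leave an exponentially small amount of mass unmatched. It is proved in the appendix by the standard dyadic argument \citep{dudley69,dss13}.

\begin{lem}\label{lem:complete}
Let $\beta=\mu$ or $\beta=\mu_n'$. Let $\gamma_0$ be a random partial coupling of $\mu_n$ and $\beta$ that only joins points of the same block and satisfies
\begin{equation}\label{eq:deficit}
 \EE\bigl(|\mu_n|-|\gamma_0|\bigr)\le Ce^{-\zeta m/2}(|\mu|+w_0).
\end{equation}
Then there is a measure $\gamma_1$ such that $\gamma_0+\gamma_1$ is a full partial coupling and
\[
 \EE\int(\norm{x-y}+3r)^p\,d\gamma_1\le o(1)\,r^p(|\mu|+w_0).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:match}]
\emph{A maximal fractional matching.} Let $R\in(0,3r]$, to be chosen later, and put $\Lambda:=ne^{-\zeta m}$. Let $E$ be the set of pairs $(x,y)$ that lie in a common block and satisfy $\norm{x-y}\le R$, and write $E_x:=\{y;\ (x,y)\in E\}$. Consider the symmetric functions $\Gamma_0$ on $Q^2$ with
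\[
 0\le\Gamma_0\le\Lambda\one_E,\qquad\int\Gamma_0(x,y)\,\mu(dy)\le1\quad\text{for $\mu$-a.e.\ }x.
\]
They form a closed, bounded, convex subset of $L^2(\mu\otimes\mu)$, which is weakly compact. We may therefore choose $\Gamma_0$ with maximal integral. Put
\[
 h(x):=1-\int\Gamma_0(x,y)\,\mu(dy),\qquad U:=\{h>0\}.
\]
For $t\in(0,1)$, adding $t(\Lambda\one_E-\Gamma_0)$ on the set $\{h>t\Lambda\}^2$ preserves all constraints. Maximality thus forces $\Gamma_0=\Lambda$ almost everywhere on $E\cap U^2$. After removing a null set from $U$, we obtain
\begin{equation}\label{eq:sparse}
 \mu(U\cap E_x)\le1/\Lambda\qquad\text{for all }x\in U.
\end{equation}

\emph{Extension to a doubly stochastic kernel.} In each block take a maximal $4r$-separated set. It yields a partition of the block into measurable pieces of diameter at most $8r$. The open balls of radius $2r$ about the chosen points of a block are disjoint. By \eqref{eq:enlarge}, there are therefore at most $e^{6d}2^{-D}nw_0$ pieces in all of $Q$. Define
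\[
 \Gamma(x,y):=\Gamma_0(x,y)+\sum_S\frac{h(x)\one_S(x)\,h(y)\one_S(y)}{\int_Sh\,d\mu},
\]
where the sum is over the pieces with $\int_Sh\,d\mu>0$. Then $\Gamma$ is symmetric, and $\int\Gamma(x,y)\,\mu(dy)=1$ for $\mu$-almost every $x$. Since $0\le h\le1$, each summand has $L^2$-norm at most one, and the summands have disjoint supports. Hence
\begin{align}
 \iint\Gamma^2\,d\mu\,d\mu&\le2\Lambda|\mu|+2e^{6d}2^{-D}nw_0\le Cne^{-\zeta m}(|\mu|+w_0),\label{eq:L2}\\
 \iint\norm{x-y}^p\,\Gamma\,d\mu\,d\mu&\le R^p|\mu|+(8r)^p\mu(U).\label{eq:cost}
\end{align}

\emph{Passage to the samples.} Give the pair $(i,j)$ the weight $\Gamma(X_i,Y_j)/n^2$, which is understood to be zero if either point is the cemetery. The expected total weight is $|\mu|=\EE|\mu_n|$, and the expected cost is the left side of \eqref{eq:cost}. Given $X_i=x\in Q$, the $i$-th row sum has mean $1/n$ and variance at most $n^{-3}\int\Gamma(x,y)^2\mu(dy)$. By the Cauchy--Schwarz inequality, the total excess of the row sums over $1/n$ has expectation at most
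\[
 \Bigl(\frac{|\mu|}{n}\iint\Gamma^2\,d\mu\,d\mu\Bigr)^{1/2}.
\]
The same holds for the columns. Scale down first the rows, and then the columns, whose sums exceed $1/n$. The result is a partial coupling $\gamma_0$, which satisfies \eqref{eq:deficit} by \eqref{eq:L2}. Lemma~\ref{lem:complete} gives
\begin{equation}\label{eq:basic}
 \EE T(\mu_n,\mu_n')\le R^p|\mu|+(8r)^p\mu(U)+o(1)\,r^p(|\mu|+w_0).
\end{equation}
It remains to bound $\mu(U)$ by means of \eqref{eq:sparse}.

\emph{Statement (i).} Take $R:=e^\eps\chi_mr\le3r$. Consider points of one block whose mutual distances exceed $R$. The balls of radius $R/2$ about them are disjoint and lie in a cube of side $s+R$. Repeating this cube periodically shows that the number of points is at most
\[
 \frac{\Delta_m(s+R)^D}{v_m(R/2)^D}\le e^{6d}e^{-\eps D}\frac{s^D}{v_mr^D}.
\]
Now choose $x_1\in U$, then $x_2\in U\setminus E_{x_1}$, and so on. After at most $e^{6d}e^{-\eps D}nw_0$ steps, the sets $E_{x_i}$ cover $U$. By \eqref{eq:sparse},
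\[
 \mu(U)\le e^{6d}e^{\zeta m-\eps D}w_0=o(1)w_0,
\]
and (i) follows from \eqref{eq:basic}.

\emph{Statement (ii).} Take $R_0:=e^{2\eps}r$ and $R:=(1+\eps)R_0\le e^{3\eps}r\le3r$. Consider the probability density
\[
 k(z):=\frac{(D/R_0)^D}{D!\,v_m}\exp\bigl(-D\norm{z}/R_0\bigr)
\]
and the shell $\Sigma:=\{z;\ (1-\eps)R_0\le\norm{z}\le R\}$. Under $k$, the variable $D\norm{z}/R_0$ has the gamma distribution with shape $D$ and scale one. Chernoff's bound and $D!\ge(D/e)^D$ give
\begin{equation}\label{eq:kernel}
 \int_{\Sigma^c}k\le2e^{-\eps^2D/4}=2e^{-2\zeta D},\qquad
 \sup_\Sigma k\le\frac{e^{\eps D}}{v_mR_0^D}=e^{-\eps D}nw_0\delta^{-D}.
\end{equation}
The Fourier transform of $e^{-|z|}$ on $\RR^d$ is positive, and hence so is that of $k$. Consequently
\[
 \langle f,g\rangle:=\iint f(x)g(y)k(x-y)\,dx\,dy
\]
is a positive semidefinite form.

For each block $K$ put $\psi_K:=\psi\one_{U\cap G\cap K}$. Let $z_0:=\mu(U\cap G)$ and $\mathcal E:=\sum_K\langle\psi_K,\psi_K\rangle$. To bound $\mathcal E$ from above, use \eqref{eq:sparse} for pairs with $x-y\in\Sigma$ and the definition of $G$ for the other pairs. Together with \eqref{eq:kernel} this yields
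\[
 \mathcal E\le z_0\,w_0\delta^{-D}e^{\zeta m}\bigl(e^{-\eps D}+2e^{-2\zeta D}\bigr)\le3z_0\,w_0\delta^{-D}e^{-\zeta m}.
\]
For a lower bound, let $K':=K+RB_m$. By \eqref{eq:kernel} and \eqref{eq:enlarge},
\[
 \langle\psi_K,\one_{K'}\rangle\ge\frac12\int\psi_K,\qquad\langle\one_{K'},\one_{K'}\rangle\le e^{6d}s^D.
\]
Apply the Cauchy--Schwarz inequality first to the form and then to the sum over the $(\delta/s)^D$ blocks. We get
\[
 \mathcal E\ge\frac{1}{4e^{6d}s^D}\sum_K\Bigl(\int\psi_K\Bigr)^2\ge\frac{z_0^2}{4e^{6d}\delta^D}.
\]
Thus $z_0\le12e^{6d}e^{-\zeta m}w_0$, so that $\mu(U)\le\mu(G^c)+o(1)w_0$. Now (ii) follows from \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Put $R:=e^\eps r$. Each block $K$ contains an $(r/m)$-dense grid of at most $(Cm^3)^D$ points. Choose $\lceil D^2e^{6d}s^D/(v_mR^D)\rceil$ independent uniform centres in $K+RB_m$. By \eqref{eq:enlarge}, a given grid point has no centre within distance $R$ with probability at most $e^{-D^2}$. Since $(Cm^3)^De^{-D^2}<1$, there is a choice of centres for which the balls of radius $R+r/m\le e^{2\eps}r$ cover $K$.

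Partition each block into pieces contained in these balls, and let $\Phi$ send each piece to the centre of its ball. There are at most $CD^2e^{-\eps D}nw_0$ pieces. Let $\gamma_0$ couple $\mu_n$ and $\mu$ fully within each piece. Then
\[
 \EE\bigl(|\mu_n|-|\gamma_0|\bigr)\le\sum_S\bigl(\mu(S)/n\bigr)^{1/2}\le CDe^{-\eps D/2}(|\mu|w_0)^{1/2},
\]
so Lemma~\ref{lem:complete} provides a completion $\gamma_1$. Pairs joined by $\gamma_0$ satisfy $\norm{\Phi(x)-y}=\norm{\Phi(y)-y}\le e^{2\eps}r$. All pairs satisfy $\norm{\Phi(x)-y}\le\norm{x-y}+3r$. The image of $\gamma_0+\gamma_1$ under $(x,y)\mapsto(\Phi(x),y)$ therefore has the required expected cost.
\end{proof}

\section{Asymptotics of the Wasserstein error}

\subsection{The empirical distribution of a given point process}

Let $\Xi$ have distribution $P$. Suppose that, given $|\Xi|=m$, the points of $\Xi$ listed in uniformly random order have a density $f_m$ on $\mcx^m$, which we extend by zero to $\RR^D$. Put
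\[
 I_m:=\int f_m^{1-p/(dm)}\,dx,\qquad m\ge m_0.
\]
Jensen's inequality gives $I_m\le|\mcx|^{p/d}$. Given a mesh, let $\bar f_m$ be the function obtained by averaging $f_m$ over each dyadic cube of side $\delta_m$ in $\RR^D$.

\begin{thm}\label{thm:fixed}
Assume that $q_m:=\PP[|\Xi|=m]$ is a regular sequence, and that
\begin{enumerate}
\item[(a)] $\liminf_mI_m>0$;
\item[(b)] for some mesh and every $\zeta>0$, we have $\int f_m\one\{f_m>e^{\zeta m}\bar f_m\}\,dx\to0$.
\end{enumerate}
Then, almost surely and in $L^p$,
\[
 \frac{W_p(P_n,P)}{e_n(I)}\longrightarrow1\qquad\text{and}\qquad\frac{W_p(P_n,P_n')}{e_n(I)}\longrightarrow1.
\]
\end{thm}

By \eqref{eq:stirling}, this gives \eqref{eq:intro}. Condition (a) holds if $f_m\le C^m$. Condition (b) tolerates oscillations of $f_m$ by factors $e^{o(m)}$ at arbitrarily small scales, and requires no continuity.

\begin{proof}
By \eqref{eq:convex} and Propositions~\ref{prop:window} and~\ref{prop:conc}, it suffices to show that
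\[
 \EE T(P_n,P)\ge(1-o(1))\sum_{m\in J}I_m\tau_m,\qquad\EE T(P_n,P_n')\le(1+o(1))\sum_{m\in J}I_m\tau_m.
\]
Fix $\eps\in(0,1/3]$ and put $\zeta:=\eps^2/8$. For $m\in J$, let $X$ have density $f_m$ and be independent of the samples.

\emph{Lower bound.} Put
\[
 V:=f_m(X)^{-1/D},\qquad Y:=r_m^{-1}\min_{i\le n}d_*([X],\Xi_i),\qquad y_0:=2|\mcx|^{1/d}.
\]
Every coupling moves each pattern at least as far as the nearest sample pattern. Since $y_0r_m\le c$ for large $n$, \eqref{eq:metric} gives
\[
 \EE T(P_n,P)\ge\sum_{m\in J}\tau_m\,\EE(Y\wedge y_0)^p.
\]
The sample contains on average $nq_m$ patterns of size $m$, and each corresponds to at most $m!$ points of $\RR^D$. Hence, for every $y>0$,
\[
 \PP[V\ge y,\ Y\le e^{-\eps}y]\le nq_m\,m!\,v_m(e^{-\eps}yr_m)^D\,y^{-D}=e^{-\eps D}.
\]
Integrating $\PP[Y>e^{-\eps}y]\ge\PP[V\ge y]-e^{-\eps D}$ against $py^{p-1}dy$ over $[0,y_0]$ yields
\[
 \EE(Y\wedge y_0)^p\ge e^{-\eps p}\bigl(\EE(V\wedge y_0)^p-y_0^pe^{-\eps D}\bigr).
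\]
We have $\EE V^p=I_m$ and $\EE V^D\le|\mcx|^m$. The latter implies $\EE[V^p;V>y_0]\le y_0^p2^{-D}$. Thus $\EE(Y\wedge y_0)^p\ge e^{-\eps p}I_m-o(1)$, and the lower bound follows from (a) on letting $\eps\to0$.

\emph{Upper bound.} We use Proposition~\ref{prop:reduction} with $\Psi$ the identity and with the mesh from (b). For $x\in\RR^D$ let
\[
 \sigma(x):=\prod_{i=1}^m\bigl(1+\#\{l<i;\ x_l\text{ and }x_i\text{ lie in the same }\delta_m\text{-cube}\}\bigr).
\]
This is the number of permutations of the $m$ points that preserve the $\delta_m$-cube of $\RR^D$ containing $x$. A cell $H\in\mch$ corresponds to $m!/\sigma$ such cubes. Choose one of them, $Q$, and number the points of each pattern in $H$ uniformly at random subject to the resulting vector lying in $Q$. This turns $P|_H$ into a measure $\mu$ on $Q$ with density $q_m(m!/\sigma)f_m$, and by \eqref{eq:metric},
\begin{equation}\label{eq:lift}
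 \EE T(P_n|_H,P_n'|_H)\le m^{-bp}\,\EE T(\mu_n,\mu_n').
\end{equation}
Choose $r$ so that $w_0=|\mu|$, that is, $r=r_m(\sigma/\bar f_m)^{1/D}$. Because $|\mu|\ge n^{-1/4}$, Proposition~\ref{prop:window}(i) gives
\[
 r/\delta_m\le(n^{3/4}v_m)^{-1/D}\le Cm\,n^{-3/(4D)}\le1/m
\]
for large $n$. So Proposition~\ref{prop:match}(ii) applies, with $G=\{f_m\le e^{\zeta m}\bar f_m\}$. Write $Z_j:=\bigl(\sigma(X)^j/\bar f_m(X)\bigr)^{p/D}$. The cells of size $m$ then contribute at most
\begin{equation}\label{eq:stratum}
 \tau_m\,\EE\Bigl[Z_1\bigl(e^{3\eps p}+o(1)+8^p\one\{f_m(X)>e^{\zeta m}\bar f_m(X)\}\bigr)\Bigr].
\end{equation}

Fix an integer $j\ge0$. The expectation of $\sigma(X)^j/\bar f_m(X)$ is at most the integral of $\sigma^j$ over the cubes that meet $\mcx^m$. Integrating successively in $x_m,\dots,x_1$ bounds this integral by
\[
 \bigl(M_m\delta_m^d+m^{j+1}\delta_m^d\bigr)^m\le(2|\mcx|)^m
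\]
for large $m$. Since $D\ge2p$, Jensen's inequality gives $\EE Z_j^2\le(2|\mcx|)^{2p/d}$. By (b) and the Cauchy--Schwarz inequality, the indicator in \eqref{eq:stratum} contributes $o(\tau_m)$. In the same way, $\EE Z_0\le e^{\zeta p/d}I_m+o(1)$. Finally, H\"older's inequality shows that for $j\ge2$,
\[
 \EE Z_1\le(\EE Z_0)^{1-1/j}(\EE Z_j)^{1/j}\le(\EE Z_0)^{1-1/j}(2|\mcx|)^{p/(dj)}.
\]
Letting $m\to\infty$ and then $j\to\infty$, and using (a), we obtain $\limsup_m\EE Z_1/I_m\le e^{\zeta p/d}$. Hence \eqref{eq:stratum} is at most $(e^{3\eps p+\zeta p/d}+o(1))I_m\tau_m$. Sum over $m\in J$ and let $\eps\to0$.
\end{proof}

\begin{rem}
The lower bound uses neither (b) nor any pointwise bound on the Janossy measures. It remains valid if $f_m$ is only the density of the absolutely continuous part of the conditional law: put $V:=0$ on a Lebesgue null set that carries the singular part.
\end{rem}

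\subsection{Minimax risk and worst-case risk}

We now make no assumption on the positions of the points. An estimator is any measurable, possibly randomized, function $\hat P$ of $\Xi_1,\dots,\Xi_n$ whose values are distributions on $\mfn$.

\begin{thm}\label{thm:minimax}
For every regular sequence $q$,
\begin{align}
 \inf_{\hat P}\sup_{P\in\mcp(q)}\EE W_p(\hat P,P)&\sim|\mcx|^{1/d}e_n,\label{eq:minimax}\\
 \sup_{P\in\mcp(q)}\EE W_p(P_n,P)\sim\sup_{P\in\mcp(q)}\EE W_p(P_n,P_n')&\sim|\mcx|^{1/d}e_n(\chi^p).\label{eq:worst}
\end{align}
\end{thm}

\begin{rem}
The limit points of the ratio of \eqref{eq:worst} to \eqref{eq:minimax} lie between $\liminf\chi_m$ and $\limsup\chi_m$, and hence in $[1,2]$. The empirical distribution attains the minimax constant if the bound $\Delta_m\ge2^{-D}$ is sharp on the exponential scale, and it does not if $\liminf\Delta_m^{1/D}>1/2$. We do not decide this packing problem, which for $d=1$ concerns cross-polytopes.
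\end{rem}

\begin{proof}
By Proposition~\ref{prop:conc}, we may replace $\EE W_p$ by $(\EE T)^{1/p}$ in \eqref{eq:worst}. Fix $\eps\in(0,1/3]$, which is sent to zero at the end of each part.

\emph{Upper bounds.} Take any mesh, and identify each cell with a subset of a cube $Q$ by a fixed measurable numbering of the points. For all cells of size $m\in J$, choose $r$ so that $w_0=q_m/N_m$. By \eqref{eq:cells}, $r\sim|\mcx|^{1/d}r_m$. Proposition~\ref{prop:window}(i) gives $mr\le\delta_m$ for large $n$, since $\log(m/\delta_m)=o(L)$. Both $|\mu|$ and $w_0$ sum to at most $q_m$ over these cells. Propositions~\ref{prop:reduction} and~\ref{prop:match}(i), together with \eqref{eq:lift}, now yield
\[
 \EE T(P_n,P_n')\le(e^{\eps p}+o(1))\,|\mcx|^{p/d}e_n(\chi^p)^p
\]
uniformly in $P\in\mcp(q)$. By \eqref{eq:convex}, this proves the upper bounds in \eqref{eq:worst}.

Define $\Psi$ on each of these cells by applying the map $\Phi$ of Proposition~\ref{prop:round} and then projecting each of the $m$ points onto $\mcx$. Projection does not increase distances to points of $\mcx$. Let $\Psi$ fix all other patterns. It does not depend on $P$, so $\hat P:=\Psi P_n$ is an estimator. The same summation gives
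\[
 \EE T(\hat P,P)\le(e^{2\eps p}+o(1))\,|\mcx|^{p/d}e_n^p,
\]
and Jensen's inequality yields the upper bound in \eqref{eq:minimax}.

\emph{Lower bound in \eqref{eq:worst}.} For $m\in J$ put $t_m:=e^{-\eps}\chi_m|\mcx|^{1/d}r_m$. Let $F$ be the set of $x\in\mcx^m$ for which the first coordinates of $x_1,\dots,x_m$ increase with gaps larger than $t_m$. Since $m^2t_m\to0$, the volume of $F$ is at least $|\mcx|^m/(2m!)$ for large $n$. For $x,y\in F$, every pairing other than the identity has an inversion and therefore costs more than $2t_m$.

Take a periodic packing by translates of $(t_m/2)B_m$ with density at least $\Delta_m/2$. By averaging, some shift of it has at least
\[
 \frac{|\mcx|^m}{2m!}\cdot\frac{\Delta_m}{2v_m(t_m/2)^D}=\frac14e^{\eps D}nq_m
\]
centres in $F$. The corresponding patterns have mutual $d_*$-distances at least $t_m$. For each $m\in J$, let $P$ spread the mass $q_m$ evenly over these patterns, and put the remaining mass on the empty pattern. For large $n$ this defines an element of $\mcp(q)$.

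An atom of size $m$ occurs in the sample with probability at most $4e^{-\eps D}$. If it does not occur, it is at $\rho$-distance at least $m^{-b}t_m$ from the whole sample. Hence
\[
 \EE T(P_n,P)\ge(1-o(1))\sum_{m\in J}q_m(m^{-b}t_m)^p\sim e^{-\eps p}|\mcx|^{p/d}e_n(\chi^p)^p.
\]

\emph{Lower bound in \eqref{eq:minimax}.} This time put
\[
 t_m:=e^{-\eps}|\mcx|^{1/d}r_m,\qquad c_m:=(m^{-b}t_m)^p,\qquad S:=\sum_{m\in J}q_mc_m\sim e^{-\eps p}|\mcx|^{p/d}e_n^p.
\]
We choose $P$ at random. For each $m\in J$, take $K_m:=\lceil mnq_m\rceil\le2mnq_m$ independent atoms, each consisting of $m$ independent uniform points of $\mcx$, and give each atom the mass $q_m/K_m$. Put the remaining mass on the empty pattern.

Generate the sample by drawing the labels of atoms. Let $\mcg$ be the $\sigma$-algebra generated by the labels drawn, their atoms, and the randomization of $\hat P$. Then $\hat P$ is $\mcg$-measurable, and the unobserved atoms keep their distribution given $\mcg$. The total mass $s_m$ of the observed atoms of size $m$ satisfies
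\[
 \EE s_m\le nq_m\cdot q_m/K_m\le q_m/m.
\]
Let $G_m$ be the set of patterns within $d_*$-distance $t_m$ of an unobserved atom of size $m$, and put $\hat q_m:=\hat P(|\xi|=m)$. A given atom falls within distance $t_m$ of a given pattern with probability at most $m!\,v_mt_m^D/|\mcx|^m=e^{-\eps D}/(nq_m)$. Therefore
\begin{equation}\label{eq:miss}
 \EE\bigl[\hat P(G_m)\bigm|\mcg\bigr]\le2me^{-\eps D}\hat q_m.
\end{equation}
Since $t_m\le c$ for large $n$, \eqref{eq:metric} gives the two inequalities
\[
 T(\hat P,P)\ge\sum_{m\in J}c_m(\hat q_m-q_m)^+,\qquad
 T(\hat P,P)\ge\sum_{m\in J}c_m\bigl(q_m-s_m-\hat P(G_m)\bigr).
\]
The first counts the mass of $\hat P$ that has to change its size. The second counts the mass of unobserved atoms that cannot be supplied from $G_m$.

On the $\mcg$-measurable event $\{\sum_{m\in J}c_m\hat q_m>2S\}$, the first inequality gives $T(\hat P,P)\ge S$. On the complement, use the second inequality and \eqref{eq:miss}. Altogether,
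\[
 \EE\bigl(S-T(\hat P,P)\bigr)^+\le S\max_{m\in J}\frac1m+2S\max_{m\in J}2me^{-\eps D}=o(S),
\]
uniformly over estimators. Since $x^{1/p}\ge x\wedge1$, the risk $\EE W_p(\hat P,P)$ averaged over the choice of $P$ is at least $(1-o(1))S^{1/p}$. The same is then true of its supremum over $\mcp(q)$.
\end{proof}

\subsection{Poisson, Hawkes and Strauss processes}

In the two basic cases the sums can be evaluated. Put $t:=(p/d)\log n$.

\begin{prop}\label{prop:explicit}
\begin{enumerate}
\item[(i)] Let $P$ be the distribution of a Poisson process with intensity $\lambda g$, where $\lambda>0$ and $g$ is a probability density on $\mcx$ with finite entropy $H(g):=-\int g\log g$. Let $y>\lambda$ solve $y^2\log(y/\lambda)=t$. Then Theorem~\ref{thm:fixed} applies, and
\[
 e_n(I)^p\sim\Bigl(\frac de\Bigr)^p\Bigl(\frac{e^{H(g)}}{\lambda\,d!\,\omega_d}\Bigr)^{p/d}\frac{y^{p(1-b)}}{\sqrt{\log\log n}}\,\exp\Bigl(y-\lambda-\frac{2t}{y}\Bigr).
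\]
\item[(ii)] If $q_m=Ke^{-\theta m}$ with $K,\theta>0$, then the $p$-th power of the minimax risk over $\mcp(q)$ is asymptotic to
\[
 K\kappa_d^p\,\bigl(|\mcx|e^\theta\bigr)^{p/d}\sqrt{\frac\pi\theta}\;\Bigl(\frac t\theta\Bigr)^{\frac p2(1-b-\frac1d)+\frac14}\,e^{-2\sqrt{\theta t}}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In (i) we have $\ell(m)\sim m\log m$ and $f_m=g^{\otimes m}$. As $s\downarrow0$, $\log\int g^{1-s}=sH(g)+o(s)$. Hence $I_m\to e^{pH(g)/d}$, and (a) holds.

Take any mesh, and let $\bar g$ be the average of $g$ over the $\delta_m$-cubes. Martingale convergence, Fatou's lemma and Jensen's inequality show that $\int\bar g\log\bar g\to\int g\log g$. Thus
\[
 \int f_m\log(f_m/\bar f_m)=m\int g\log(g/\bar g)=o(m).
\]
The negative part of the first integrand has integral at most $\int\bar f_m=1$, so Markov's inequality gives (b).

By \eqref{eq:stirling} and $q_m^{-1/m}\sim m/(e\lambda)$,
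\[
 \tau_m\sim\Bigl(\frac de\Bigr)^p(\lambda\,d!\,\omega_d)^{-p/d}\,\frac{e^{-\lambda}m^{p(1-b)}}{\sqrt{2\pi m}}\,e^{-\phi(m)},\qquad\phi(x):=x\log\frac{x}{e\lambda}+\frac tx.
\]
The function $\phi$ is minimal at $y$, with $\phi(y)=2t/y-y$ and $\phi''(y)\sim(\log\log n)/y$.

In (ii) we have instead
\[
 \tau_m\sim K\kappa_d^pe^{p\theta/d}m^{p(1-b-1/d)}e^{-\phi(m)},\qquad\phi(x):=\theta x+\frac tx.
\]
Now $\phi$ is minimal at $y:=\sqrt{t/\theta}$, with $\phi(y)=2\sqrt{\theta t}$ and $\phi''(y)=2\theta/y$.

In both cases $\phi$ is convex, $y\asymp u$, and $\phi''(x)\sim\phi''(y)$ whenever $x\sim y$. Moreover $\phi''(y)^{-1/2}$ tends to infinity and is $o(y)$. Laplace's method therefore gives, for every fixed real $s$,
\[
 \sum_{m\in J}m^se^{-\phi(m)}\sim y^se^{-\phi(y)}\sqrt{2\pi/\phi''(y)}.
\]
Both formulas follow.
\end{proof}

The verification of (a) and (b) in this proof applies equally to any process of i.i.d.\ points with density $g$ and a regular count distribution. The next proposition shows that attraction and repulsion between the points are also allowed. Here $\mcx=[0,1]^d$.

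\begin{prop}\label{prop:models}
Theorem~\ref{thm:fixed} applies to the following processes.
\begin{enumerate}
\item[(i)] The linear Hawkes process on $[0,1]$ with empty past, baseline $\nu>0$, and a H\"older continuous kernel $\varphi\ge0$ with $\varphi(0)>0$. The limit $\theta:=\lim\ell(m)/m$ exists in $(0,\infty)$, and
\[
 \log e_n(I)\sim-2\sqrt{(\theta/p)\log n}.
\]
\item[(ii)] The Strauss process, whose density with respect to the unit Poisson process is proportional to $\lambda^{|\xi|}\gamma^{s(\xi)}$. Here $\lambda>0$, $0<\gamma<1$, and $s(\xi)$ counts the pairs of points at distance at most $R>0$. Let $k$ be the largest number of points of $\mcx$ with mutual distances greater than $R$, and put $\theta:=\log(1/\gamma)/(2k)$. Then $\ell(m)\sim\theta m^2$ and
\[
 \log e_n(I)\sim-3\Bigl(\frac{\theta}{4pd^2}\Bigr)^{1/3}(\log n)^{2/3}.
\]
\end{enumerate}
\end{prop}

\section{Consequences for testing}

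\citet{sx08} use the distance between two empirical distributions as a statistic for replicated point patterns, and \citet{hjw26} discuss goodness-of-fit tests based on $W_p(P_n,P)$. Under a null hypothesis $P$ as in Theorem~\ref{thm:fixed}, the critical values of both statistics at any fixed level are asymptotic to $e_n(I)$. Thus, to first order, the critical value is unchanged when $P$ is replaced by a simulated sample of the same size. It also does not depend on the penalty that $\rho$ assigns to unmatched points.

Theorem~\ref{thm:minimax} gives a two-sample test that needs only a bound on the count probabilities. Fix $z>2$. Given independent samples from $P,Q\in\mcp(q)$, reject the hypothesis $P=Q$ if
\[
 W_p(P_n,Q_n)>z|\mcx|^{1/d}e_n.
\]
By \eqref{eq:worst}, the bound $\chi_m\le2$ and Proposition~\ref{prop:conc}, the probability of a false rejection tends to zero uniformly in $\mcp(q)$. For the same reason, $W_p(P_n,P)$ and $W_p(Q_n,Q)$ lie below the threshold with probability tending to one. By the triangle inequality, the power tends to one uniformly over all pairs with $W_p(P,Q)\ge3z|\mcx|^{1/d}e_n$.

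These statements are asymptotic. The dominant patterns have a size of order $u$, which grows very slowly, so we make no claim about numerical accuracy for moderate $n$.

\section*{Appendix: deferred proofs}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
We use the uniform convergence theorem and Potter's bounds for regularly varying functions \citep[Theorems~1.5.2 and~1.5.6]{bgt87}. Since $m\ell(m)$ is regularly varying, $uL\sim\log n$. Since $a>0$, we have $\log u=o(L)$. Uniformly in $m\in J$, we have $\ell(m)\sim(m/u)^aL$, and the rest of (i) follows from \eqref{eq:stirling}. Hence, with $x=m/u$,
\[
 \log\tau_m=-L\bigl(x^a+p/(dx)+o(1)\bigr)\qquad\text{uniformly in }m\in J.
\]
The term $m=u$ shows that $e_n^p\ge e^{-(2+p/d)L}$ for large $n$.

For all $m\ge m_0$ we have $\tau_m\le Cm^pq_m^{1/2}n^{-p/(dm)}$. The terms with $m<u/A$ therefore sum to at most $Cu^{p+1}e^{-pAL/(2d)}$. For $m>Au$ and large $n$, Potter's bounds give $\ell(m)\ge A^{a/2}L/2$, and also $m^pq_m^{1/2}\le m^{-2}e^{-\ell(m)/4}$. Both sums over $m>Au$ are thus $O(e^{-A^{a/2}L/8})$. If $A$ is large enough, every term in (iii) is $O(e^{-(3+p/d)L})$, which proves (iii).

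The function $x^a+p/(dx)$ has minimum $(1+a)(p/(ad))^{a/(1+a)}$, attained in $(1/A,A)$ if $A$ is large. Since $\log\#J=o(L)$, statement (ii) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
For sizes $0\le m<u/A$, define cells by means of cubes of side $\delta_*:=e^{-AL/(10d)}$. There are at most $(u+1)(C\delta_*^{-d})^{u/A}=n^{1/10+o(1)}$ such cells. The number of cells with size in $J$ is at most $\sum_{m\in J}M_m^m=e^{o(uL)}$. For large $n$ there are thus at most $n^{1/8}$ cells altogether.

Couple the two measures fully within each cell of size less than $u/A$. This costs at most $(\sqrt d\,u\delta_*)^p$ in total. For each $H\in\mch$, use an optimal full partial coupling of $\Psi(P_n|_H)$ and $\beta|_H$. In either measure, the uncoupled mass of size at most $Au$ has expectation at most
\[
 \sum_H\bigl(2P(H)/n\bigr)^{1/2}+n^{1/8}n^{-1/4}=O(n^{-1/8}),
\]
where the sum is over all cells. Couple the two remainders arbitrarily. Since $\rho(\xi,\eta)^p\le C(|\xi|^p+|\eta|^p)$, the expected cost of this step is
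\[
 O\Bigl(u^pn^{-1/8}+\sum_{m>Au}m^pq_m\Bigr).
\]
Both additional costs are $o(e_n^p)$ by Proposition~\ref{prop:window}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
Write $T_n=T(P_n,\beta)$, and let $\tilde T_n$ be the optimal cost for $\rho^p\wedge n^{1/4}$. Since $\rho^p\le(\rho^p\wedge n^{1/4})+n^{-1/4}\rho^{2p}$,
\[
 0\le T_n-\tilde T_n\le Cn^{-1/4}\int|\xi|^{2p}\,d(P_n+\beta).
\]
The right side is $O(n^{-1/4})$ in mean, uniformly in $P$, and also almost surely by the law of large numbers. Changing one of the at most $2n$ sample patterns changes $\tilde T_n$ by at most $n^{-3/4}$. The bounded differences inequality \citep{mcdiarmid89} gives
\[
 \PP\bigl[|\tilde T_n-\EE\tilde T_n|>x\bigr]\le2\exp(-x^2n^{1/2}).
\]
Integrate in $x$ for the first assertion. For the second, take $x=n^{-1/8}$ and use the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
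Let $\mathcal D_j$ be the dyadic partition of $Q$ into cubes of side $2^js$. At stage $j=0,1,\dots,\log_2(\delta/s)$, couple as much of the remaining mass as possible within each cube of $\mathcal D_j$. Let $\gamma_1$ be the sum of the measures added. Then $\gamma_0+\gamma_1$ is full.

The mass added at stage $0$ is at most $|\mu_n|-|\gamma_0|$. The mass added at stage $j+1$ is at most $\sum_{K\in\mathcal D_j}|\mu_n(K)-\beta(K)|$, whose expectation is at most $(2|\mu|\,\#\mathcal D_j/n)^{1/2}$. Since $v_m\le2^D$,
\[
 \#\mathcal D_j/n=w_0v_m\bigl(r/(2^js)\bigr)^D\le w_0\,(2^{1-j}/m)^D.
\]
A pair joined at stage $j$ satisfies $\norm{x-y}+3r\le C2^jm^2r$. The expectation in the lemma is therefore at most
\[
 C(m^2r)^p(|\mu|+w_0)\Bigl\{e^{-\zeta m/2}+\sum_{j\ge0}2^{jp}(2^{1-j}/m)^{D/2}\Bigr\}=o(1)\,r^p(|\mu|+w_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:models}]
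\emph{Statement (i).} For $x_1<\dots<x_m$, the Janossy density $j_m=m!\,q_mf_m$ is
\[
 j_m(x)=\prod_{i=1}^m(\nu+s_i)\,\exp\Bigl(-\nu-\sum_{i=1}^m\int_0^{1-x_i}\varphi\Bigr),\qquad s_i:=\sum_{l<i}\varphi(x_i-x_l);
\]
see \citet[Proposition~7.2.III]{dvj03}. Choose $c_0,c_1>0$ with $\varphi\ge c_1$ on $[0,c_0]$, and divide $[0,1]$ into finitely many intervals of length at most $c_0$. If $x_i$ is the $l$-th point in its interval, then $s_i\ge c_1(l-1)$. Doubling $\nu$ therefore multiplies $j_m$ by at most
\[
 \prod_{i=1}^m\Bigl(1+\frac{\nu}{\nu+s_i}\Bigr)\le Cm^C.
\]
The sum of two independent copies of the process is the Hawkes process with baseline $2\nu$. Hence $q_mq_{m'}\le C(m+m')^Cq_{m+m'}$, or
\[
 \ell(m+m')\le\ell(m)+\ell(m')+C\log(m+m').
\]
By the theorem of \citet{dbe52}, subadditivity up to a nondecreasing error $\epsilon(m+m')$ with $\sum\epsilon(m)/m^2<\infty$ implies that $\ell(m)/m$ has a limit $\theta<\infty$. Since $\varphi$ is bounded, the number of points is dominated by the size at time one of a linear birth process with immigration. That size is negative binomial, so $\theta>0$.

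It follows that $f_m\le(\nu+m\sup\varphi)^m/(m!\,q_m)\le C^m$, which gives (a). Sorting does not increase distances in the supremum norm. If $\alpha\in(0,1]$ is a H\"older exponent of $\varphi$, then $\log f_m$ thus varies by at most $Cm^2\delta_m^\alpha$ on each $\delta_m$-cube in $[0,1)^m$. This tends to zero for any mesh, which gives (b).

\emph{Statement (ii).} The graph that joins points at distance at most $R$ has no independent set of size $k+1$. By Tur\'an's theorem, $s([x])\ge m^2/(2k)-m/2$ for all $x\in\mcx^m$. On the other hand, $\mcx$ contains $k$ sets of positive volume at mutual distances greater than $R$. Distributing the points as evenly as possible among them shows that $s([x])\le m^2/(2k)$ on a set of volume at least $C^{-m}$. Hence
\[
 \int_{\mcx^m}\gamma^{s([x])}\,dx=\gamma^{m^2/(2k)}e^{O(m)}.
\]
This gives $\ell(m)=\theta m^2+O(m\log m)$ and $f_m\le C_0^m$ for a constant $C_0\ge1$, so (a) holds.

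Choose an integer $j$ with $2^j>C_0$, and take the mesh $\delta_m:=2^{-jm}$. For $x\in[0,1)^D$, the function $f_m$ is constant on the $\delta_m$-cube containing $x$ unless $\bigl||x_i-x_l|-R\bigr|\le2\sqrt d\,\delta_m$ for some $i\ne l$. Under $f_m$, this exceptional set has probability at most $Cm^2\delta_mC_0^m\to0$, so (b) holds.

In both cases the logarithmic asymptotics follow from Proposition~\ref{prop:window}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aurzada et~al.(2009)]{adsv09}
Aurzada, F., Dereich, S., Scheutzow, M. and Vormoor, C. (2009). High resolution quantization and entropy coding of jump processes. \emph{J. Complexity} \textbf{25}, 163--187.

\bibitem[Barbour and Brown(1992)]{bb92}
Barbour, A. D. and Brown, T. C. (1992). Stein's method and point process approximation. \emph{Stochastic Process. Appl.} \textbf{43}, 9--31.

\bibitem[Bingham et~al.(1987)]{bgt87}
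Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). \emph{Regular Variation}. Cambridge University Press.

\bibitem[de~Bruijn and Erd\H{o}s(1952)]{dbe52}
de Bruijn, N. G. and Erd\H{o}s, P. (1952). Some linear and some quadratic recursion formulas II. \emph{Indag. Math.} \textbf{14}, 152--163.

\bibitem[Canas and Rosasco(2012)]{cr12}
Canas, G. D. and Rosasco, L. (2012). Learning probability measures with respect to optimal transport metrics. \emph{Advances in Neural Information Processing Systems} \textbf{25}.

\bibitem[Daley and Vere-Jones(2003)]{dvj03}
Daley, D. J. and Vere-Jones, D. (2003). \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd edn. Springer.

\bibitem[Dereich et~al.(2013)]{dss13}
Dereich, S., Scheutzow, M. and Schottstedt, R. (2013). Constructive quantization: approximation by empirical measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{49}, 1183--1203.

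\bibitem[Dobri\'c and Yukich(1995)]{dy95}
Dobri\'c, V. and Yukich, J. E. (1995). Asymptotics for transportation cost in high dimensions. \emph{J. Theoret. Probab.} \textbf{8}, 97--118.

\bibitem[Dudley(1969)]{dudley69}
Dudley, R. M. (1969). The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} \textbf{40}, 40--50.

\bibitem[Fournier and Guillin(2015)]{fg15}
Fournier, N. and Guillin, A. (2015). On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} \textbf{162}, 707--738.

\bibitem[Huang et~al.(2026)]{hjw26}
Huang, D., Jiang, T. and Wang, H. (2026). Wasserstein convergence rates for empirical measures of point processes. arXiv:2604.23928.

\bibitem[McDiarmid(1989)]{mcdiarmid89}
McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 148--188.

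\bibitem[M\"uller et~al.(2020)]{msm20}
M\"uller, R., Schuhmacher, D. and Mateu, J. (2020). Metrics and barycenters for point pattern data. \emph{Stat. Comput.} \textbf{30}, 953--972.

\bibitem[Rogers(1957)]{rogers57}
Rogers, C. A. (1957). A note on coverings. \emph{Mathematika} \textbf{4}, 1--6.

\bibitem[Schuhmacher and Xia(2008)]{sx08}
Schuhmacher, D. and Xia, A. (2008). A new metric between distributions of point processes. \emph{Adv. in Appl. Probab.} \textbf{40}, 651--672.

\bibitem[Singh and P\'oczos(2018)]{sp18}
Singh, S. and P\'oczos, B. (2018). Minimax distribution estimation in Wasserstein distance. arXiv:1802.08855.

\bibitem[Talagrand(1992)]{talagrand92}
Talagrand, M. (1992). Matching random samples in many dimensions. \emph{Ann. Appl. Probab.} \textbf{2}, 846--856.

\bibitem[Weed and Bach(2019)]{wb19}
Weed, J. and Bach, F. (2019). Sharp asymptotic and finite-sample rates of convergence of empirical measures in Wasserstein distance. \emph{Bernoulli} \textbf{25}, 2620--2648.

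\end{thebibliography}

\end{document}
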